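\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\xp}{x_{\cal P}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\begin{document}
\title{Factorization and the Pomeron Flux\\ in Unitarized Hard Diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The high-mass diffractive structure function, integrated over $t$, is
derived in the QCD dipole picture with all fan diagrams summed. We keep the
exact leading-order kernel and the full impact-parameter dependence of a
finite target. Above the saturation line the result is asymptotically a flux
factor times an explicit Pomeron structure function, uniformly in $\xp$. Below
that line the product formula fails by a power of $\beta$. In the Bjorken
limit the flux is a conformal invariant of the target. Its effective intercept
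lies between $1$ and the BFKL value at every energy, and both bounds are
optimal. At small $\xp$ this flux behaves, up to constants, as
$\xp^{-1-4.88\ab}\log^{-2.39}(1/\xp)$, which replaces the triple-Pomeron law
$\xp^{-1-5.55\ab}\log^{-3}(1/\xp)$.
\end{abstract}

{\bf 1.} Diffractive deep-inelastic data are commonly fitted by the product of
a Pomeron flux, depending on $\xp$, and a Pomeron structure function, depending
on $\beta$ and $Q^2$ \cite{IS}. Bialas and Peschanski \cite{BP} obtained such a
product in the dipole picture \cite{Mu} from one triple-Pomeron vertex. Their
flux is $\xp^{-1-2\Delta_{\cal P}}\log^{-3}(1/\xp)$, where
$\Delta_{\cal P}=4\ab\log2$ and $\ab=\alpha_sN_c/\pi$. The vertex was refined in
\cite{BNP}. These formulae ignore unitarity. The fan diagrams that restore it at
fixed impact parameter are summed by the Kovchegov--Levin (KL) equation
\cite{KL}, which rests on the Balitsky--Kovchegov (BK) equation \cite{BK}.

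The KL equation has been solved numerically \cite{LL}. Le, Mueller and Munier
\cite{LMM} found its asymptotics in the scaling region of a homogeneous nucleus,
using a phenomenological model of the cascade. The work closest to ours is that
of Contreras, Levin, Meneses and Potashnikova \cite{CLMP}. They obtained a
factorized form at fixed impact parameter by dropping the nonlinear terms inside
the diffractive system and using the double-logarithmic kernel. Diffractive
parton distributions with saturation are treated in \cite{GBW,DPDF}. Recent
numerical work with impact-parameter dependent evolution is found in \cite{num}.

Here we solve the KL equation asymptotically without any of these
simplifications. The coupling is fixed and $N_c$ is large. Put
\[
\eta=\ab\log(1/\xp),\qquad Y=\ab\log(1/\beta),\qquad
\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma).
\]
Let $\gamma_c\approx0.6275$ and $\lambda\approx4.88$ be defined by
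$\lambda=\chi'(\gamma_c)=\chi(\gamma_c)/\gamma_c$. We use the standard
saturation scale \cite{MT},
\begin{equation}
Q_s^2r_0^2=\Lambda=e^{\lambda\eta}(1+\eta)^{-3/(2\gamma_c)},
\end{equation}
where $r_0$ is the target size. The target is specified by its dipole
$S$-matrix $S_{xy}$ at $\eta=0$, on which we make three assumptions.
\begin{itemize}
\item[(a)] $S$ is real and symmetric, $0\le S\le1$, $S_{xx}=1$ and
$S\not\equiv1$.
\item[(b)] $S$ is a positive semidefinite kernel, as is any average of
${\rm tr}\,V_xV_y^\dagger/N_c$.
\item[(c)] For every $\gamma<1$ one has $1-S_{xy}\le C_\gamma q_{xy}^\gamma$,
where
\[
q_{xy}=\frac{r_0^2|x-y|^2}{(r_0^2+|x|^2)(r_0^2+|y|^2)} .
\]
\end{itemize}
Condition (c) expresses colour transparency, neutrality and finite size. All
three hold for Glauber scattering on a smooth, bounded cloud of dipoles.

Our main result is the following. Fix the target and $\eta_0,Y_0,\delta>0$, and
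let $\rho=\log(Q^2/Q_s^2)\to\infty$. Then, uniformly for $\eta\ge\eta_0$ and
$Y_0\le Y\le\rho/(\lambda+\delta)$,
\begin{equation}
F_2^{D(3)}=\frac{\Phi_\eps(\eta)}{\xp}\;
\frac{\ab N_ce_f^2}{8\pi^4}\,\frac{h(\eps)}{\eps}\,
\frac{(Qr_0)^{2\eps}\,\beta^{-\ab\chi(\eps)}}{\sqrt{2\pi Y\chi''(\eps)}}\;
[1+o(1)] .
\label{main}
\end{equation}
The number $\eps\in(0,1-\gamma_c)$ solves $\rho+Y\chi'(\eps)=0$, and $e_f^2$ is
the sum of the squared charges of the massless quarks. The function
\begin{equation}
h(\eps)=4^{1-\eps}\,[2+3\eps(1-\eps)]\,
\frac{\Gamma(\eps)\Gamma(1+\eps)\Gamma(1-\eps)\Gamma^3(2-\eps)}
{\Gamma(2+2\eps)\Gamma(4-2\eps)}
\label{h}
\end{equation}
includes both photon polarizations. The flux $\Phi_\eps/\xp$ is defined by the
convergent expression (\ref{m}) below and contains all absorptive corrections.
The variable $\gamma$ of \cite{BP} is our $2\eps$.

We prove four further statements about (\ref{main}).

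(i) {\sl Regge factorization}. As $\eps\to0$, $\Phi_\eps$ tends to
\begin{equation}
\Phi(\eta)=\int\frac{d^2x\,d^2y}{|x-y|^4}\,\big[1-S_{xy}^2(\eta)\big]^2,
\label{Phi}
\end{equation}
where $S(\eta)$ is the BK solution. Since $\chi(\eps)=1/\eps+O(\eps^2)$ and
$h(\eps)\sim4/(3\eps)$, it follows that for $Q\to\infty$ at fixed $\xp$ and
$\beta$
\begin{equation}
F_2^{D(3)}\sim\frac{\Phi(\eta)}{\xp}\;\frac{\ab N_ce_f^2}{12\,\pi^{9/2}}\,
\frac{\log^{1/4}(Q^2r_0^2)}{Y^{3/4}}\,
\exp\Big[2\sqrt{Y\log(Q^2r_0^2)}\Big].
\label{bj}
\end{equation}
Factorization is thus exact in this limit, with all fan diagrams included. The
integral (\ref{Phi}) is the known small-$\beta$ diffractive gluon distribution
\cite{GBW,CLMP}, and (\ref{bj}) confirms the approximation of \cite{CLMP}. Note
that (\ref{Phi}) is unchanged by any M\"obius map of the target.

(ii) {\sl Effective intercept}. Define
$\Delta^{\rm eff}=\frac12\,d\log\Phi/d\log(1/\xp)$. For every target and every
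$\xp$,
\begin{equation}
0\le\Delta^{\rm eff}\le\Delta_{\cal P},
\label{eff}
\end{equation}
and neither bound can be improved. The lowering of the intercept noticed in
\cite{BP} thus has an exact counterpart at all energies. The lower bound shows
that $\Phi$ is a monotone functional of the BK evolution.

(iii) {\sl Flux at small $\xp$}. For every $\eps_1<1-\gamma_c$ there are
constants $c,C>0$ such that
\begin{equation}
c\,\Lambda^{1-\eps}\le\Phi_\eps(\eta)\le C\,\Lambda^{1-\eps}
\qquad(0\le\eps\le\eps_1,\ \eta\ge\eta_0),
\label{flux}
\end{equation}
where $\Phi_0=\Phi$. In particular $\Phi/\xp$ lies between two constant
multiples of
\[
\xp^{-1-\lambda\ab}\,\log^{-3/(2\gamma_c)}(1/\xp).
\]
Both the power and the logarithm differ from those of \cite{BP}. Up to a
bounded factor, $\xp F_2^{D(3)}/(Q_sr_0)^2$ depends only on $\beta$ and $Q/Q_s$,
which is the geometric scaling proposed in \cite{MS}.

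(iv) {\sl Sharpness of the domain}. At fixed $\eta>0$, and for all $Q$ and $Y$,
\begin{equation}
\xp F_2^{D(3)}\le C\,Qr_0\,\beta^{-\lambda\ab/2}.
\label{below}
\end{equation}
For $0\le\rho\le(\lambda-\delta)Y$ and $Y\to\infty$, the Pomeron structure
function in (\ref{main}) exceeds this bound by a power of $1/\beta$. The
threshold $\lambda$ is therefore sharp. In particular the growth
$\beta^{-\Delta_{\cal P}}$, found in \cite{BP} for $\beta\to0$ at fixed $Q$,
does not survive the summation of fans.

\bigskip
{\bf 2.} We now set up the derivation, with $r_0=1$. Constants $c,C$ may depend
on the target and on the fixed parameters, but not on $\eta$ unless stated.
Write
\[
\int_z=\int\frac{d^2z}{2\pi}\frac{|x-y|^2}{|x-z|^2|z-y|^2},\qquad
(Lf)_{xy}=\int_z(f_{xz}+f_{zy}-f_{xy}),
\]
and put $N=1-S$, $g=1-S^2$ and $A^z_{xy}=S_{xy}-S_{xz}S_{zy}$. The BK equation
is
\begin{equation}
\partial_\eta S_{xy}=-\int_zA^z_{xy}.
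\label{BK}
\end{equation}

In Mueller's cascade \cite{Mu}, a dipole $(x,y)$ splits into $(x,z)$ and $(z,y)$
at the rate appearing in $\int_z$. The logarithms of the lengths form a
branching L\'evy process in the sense of \cite{BM}. We denote by $d_i$ the
dipoles after rapidity $s$, and by $r_i$ their lengths. For an initial length
$r$,
\begin{equation}
\E\sum_if(d_i)=e^{sL}f,\qquad
\E\sum_ir_i^{2\gamma}=e^{\chi(\gamma)s}r^{2\gamma}\quad(0<{\rm Re}\,\gamma<1).
\label{mean}
\end{equation}

The Good--Walker cross-section for a gap of at least $\eta$ is
$\E[1-\prod_iS(\eta;d_i)]^2$, the cascade being evolved over $Y$
\cite{KL,LMM}. Differentiate it with respect to $-\eta$ at fixed $\eta+Y$, and
use (\ref{BK}). The differential cross-section is
\begin{equation}
w(Y)=\E\sum_iJ(d_i)\prod_{j\ne i}S^2(\eta;d_j),\qquad
J_{xy}=\int_z(A^z_{xy})^2,
\label{w}
\end{equation}
with $J$ evaluated at $\eta$. Equivalently, $w(0)=J$ and
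\begin{equation}
\partial_Yw=Lw-R,\qquad R_{xy}=\int_z(n_{xz}w_{zy}+w_{xz}n_{zy}),
\label{KL}
\end{equation}
where $n(Y)=1-\E\prod_iS^2(\eta;d_i)$. This is the KL equation for a fixed gap.
The representations give
\begin{equation}
0\le w(s)\le e^{sL}J,\qquad 0\le n(s)\le\min(1,e^{sL}g).
\label{dom}
\end{equation}
The structure function is
\begin{equation}
\xp F_2^{D(3)}=\frac{\ab Q^2}{4\pi^2\alpha_{em}}
\int d^2x\,d^2y\int_0^1dv\,|\Psi|^2\,w_{xy}(Y).
\label{F}
\end{equation}
With $r=|x-y|$ and $\hat Q^2=v(1-v)Q^2$, the photon wave function is \cite{NZ}
\[
|\Psi|^2=\frac{N_c\alpha_{em}e_f^2}{2\pi^2}\,\hat Q^2
\Big\{[v^2+(1-v)^2]K_1^2(\hat Qr)+4v(1-v)K_0^2(\hat Qr)\Big\}.
\]

{\sl The sphere}. Following Gubser \cite{Gu}, we map the plane to a sphere, on
which $\sqrt q$ is the chordal distance. Rotations of the sphere are M\"obius
maps, so the cascade is covariant under them. Let
$d\omega=d^2z/[\pi(1+|z|^2)^2]$. Under this probability measure $q_{xz}$ is
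uniform on $[0,1]$, and
\[
\int_z=\frac12\int d\omega(z)\,\frac{q_{xy}}{q_{xz}q_{zy}} .
\]
Separating the regions $q_{xz}\le4q_{xy}$ and $q_{xz}>4q_{xy}$, one finds
\begin{equation}
\int_z(q_{xz}q_{zy})^a\le C_a\,q_{xy}^{\min(2a,1)}\qquad(a>0,\ a\ne\tfrac12).
\label{riesz}
\end{equation}
Any dipole can be rotated into the unit disc, where $q\le r^2\le4q$. Since
$q(d_i)\le r_i^2$ always, (\ref{mean}) gives
\begin{equation}
e^{sL}q^\gamma\le4^\gamma e^{\chi(\gamma)s}q^\gamma\qquad(0<\gamma<1).
\label{semi}
\end{equation}
We shall also use the measures
\[
d\mu_2=\frac{d^2x\,d^2y}{|x-y|^4}=\frac{\pi^2d\omega\,d\omega}{q_{xy}^2},\qquad
d\mu_3=\frac{d^2x\,d^2y\,d^2z}{|x-y|^2|y-z|^2|z-x|^2}
=\frac{\pi^3d\omega\,d\omega\,d\omega}{q_{xy}q_{yz}q_{zx}} .
\]
The measure $d\mu_2\int_z$ equals $d\mu_3/2\pi$, which is symmetric in the three
points.

{\sl Positivity is preserved}. Property (b), including its $3\times3$ minors,
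was used in \cite{GP} to test dipole models. We need it at all rapidities, as
its Wilson-line origin leads one to expect. It means that
$S_{xy}=\langle e_x,e_y\rangle$ for unit vectors $e_x$ in a Hilbert space. Put
$p^z_x=e_x-S_{xz}e_z$. Then $A^z_{xy}=\langle p_x^z,p_y^z\rangle$, so that
\begin{equation}
D\equiv g_{xz}g_{zy}-(A^z_{xy})^2\ge0,\qquad
|S_{xz}-S_{yz}|\le\sqrt{2N_{xy}} .
\label{gram}
\end{equation}
Here $D$ is the Gram determinant of $e_x,e_y,e_z$.

We have $q_{xy}/(q_{xz}q_{zy})=|k_z(x)-k_z(y)|^2$, where
$k_z(x)=(1+\bar zx)/(x-z)$ is regarded as a vector in $\mathbb R^2$. Regularize
(\ref{BK}) by projecting $k_z(x)$ onto a large disc. This bounds the kernel and
can only decrease it. The regularized equation is an ordinary differential
equation for bounded kernels, and it preserves $0\le S\le1$. For a step
$\sigma$, consider the vectors
\[
e_x'=\Big[e_x-\frac\sigma2\int d\omega\,|k_z(x)|^2p_x^z\Big]\oplus
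\sqrt\sigma\,\big(k_z(x)\otimes p_x^z\big)_z ,
\]
whose second component lies in $L^2(d\omega)$. Their scalar products are
\[
S_{xy}-\frac\sigma2\int d\omega\,|k_z(x)-k_z(y)|^2A^z_{xy}+O(\sigma^2),
\]
and normalizing them changes this by $O(\sigma^2)$. We thus have a convergent
Euler scheme that preserves (b). Hence the regularized solution satisfies (b).

To remove the cutoff, let $f=q^\gamma$ with $0<\gamma<1$. Since $\sqrt f$ is a
metric,
\[
|f_{xz}+f_{zy}-f_{xy}|\le2\sqrt{f_{xz}f_{zy}} .
\]
By (\ref{riesz}), $Ce^{C\eta}f$ is then a supersolution for $N$, uniformly in
the cutoff. By (\ref{gram}), the regularized solutions are equicontinuous, and
the integrand of (\ref{BK}) is dominated by $C(q_{xz}q_{zy})^{\gamma/2}$ on
bounded intervals of $\eta$. A subsequence therefore converges to a solution of
(\ref{BK}) which obeys (b), (c) and $0\le S\le1$. For any such solution,
$\prod_iS(\eta-s;d_i(s))$ is a bounded martingale in $s$. This gives uniqueness
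and the usual representation $S(\eta)=\E\prod_iS(0;d_i(\eta))$.

\bigskip
{\bf 3.} We next prove (\ref{eff}). By (\ref{riesz}) and (\ref{gram}), both $g$
and $\partial_\eta g$ are $O(q^\gamma)$ with $\gamma>\frac12$, locally uniformly
in $\eta$. So (\ref{Phi}) converges and may be differentiated.

Label the sides of the triangle $xyz$ by $1,2,3$. Then $A_1=S_1-S_2S_3$ and
cyclically, and $D=1-\sum S_i^2+2S_1S_2S_3$. We have
$\partial_\eta g_1=\int_z2S_1A_1$, and the symmetry of $d\mu_3$ gives
\begin{equation}
\frac{d\Phi}{d\eta}=\frac2{3\pi}\int d\mu_3\,P,\qquad P=\sum_{i=1}^3g_iS_iA_i .
\label{dPhi}
\end{equation}
The two bounds come from the polynomial identities
\begin{align}
3P&=2\sum_ig_iA_i^2+D\Big(\sum_iS_i^2+3S_1S_2S_3\Big),\label{sos}\\
2S_1A_1&=g_2+g_3-g_1-D .\label{adj}
\end{align}
To check (\ref{sos}), put $s_1=\sum S_i^2$, $s_2=\sum_{i<j}S_i^2S_j^2$ and
$p=S_1S_2S_3$. Then
\[
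P=s_1-3p-s_1^2+2s_2+ps_1,\qquad
\sum g_iA_i^2=s_1-6p+3s_2-s_1^2+2ps_1-3p^2 ,
\]
and $D=1-s_1+2p$.

Every term on the right of (\ref{sos}) is nonnegative, so $d\Phi/d\eta\ge0$.

Identity (\ref{adj}) says that $\partial_\eta g=Lg-\int_zD$: the adjoint
amplitude obeys the BFKL equation minus the Gram determinant. Let $l_i$ be the
Euclidean lengths of the sides. Using $D\ge0$ and
$2g_ig_j\le g_i^2l_j/l_i+g_j^2l_i/l_j$, we get
\[
2P\le\sum_{\rm cyc}g_1(g_2+g_3-g_1)\le\sum_{\rm cyc}g_1^2\,\frac{l_2+l_3-l_1}{l_1}.
\]
Since $\int_z(l_2+l_3-l_1)=\chi(\frac12)\,l_1$, this yields
$d\Phi/d\eta\le2\chi(\frac12)\Phi$. This completes the proof of (\ref{eff}).

{\sl Optimality}. First take $S_{xy}=\cos\xi(\varphi_x-\varphi_y)$, with
$\varphi$ a nonconstant Lipschitz function on the sphere and $\xi$ small. Then
$D=0$, so $P=2g_1g_2g_3\le C\xi^6q_1q_2q_3$, while $\Phi\ge c\,\xi^4$. Thus
$\Delta^{\rm eff}\to0$ as $\xi\to0$.

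Next take $S=\exp\{-\xi[(q+\sigma)^\gamma-\sigma^\gamma]\}$ with
$\frac12<\gamma<1$. It satisfies (b) by Schoenberg's theorem, because the
bracket is a Bernstein function of a squared Euclidean distance. Let $\xi\to0$
and then $\sigma\to0$. Since $P\ge0$, Fatou's lemma applied to (\ref{dPhi})
gives
\[
\liminf\frac{d\log\Phi}{d\eta}\ge
2\,\frac{\int d\mu_2\,q^\gamma Lq^\gamma}{\int d\mu_2\,q^{2\gamma}} .
\]
The ratio $q^{-\gamma}Lq^\gamma$ is bounded and tends to $\chi(\gamma)$ as
$q\to0$, uniformly for $\gamma$ near $\frac12$. As $\gamma\downarrow\frac12$,
the weight $q^{2\gamma-2}dq$ concentrates at $q=0$. The right side therefore
tends to $2\chi(\frac12)$.

{\sl Strict absorption}. We record the consequence that
\begin{equation}
N_{xy}(\eta)>0\qquad(\eta>0,\ x\ne y).
\label{strict}
\end{equation}
Indeed, at a zero of $N_{xy}$ its $\eta$-derivative vanishes, so
$\int_z(1-S_{xz}S_{zy})=0$. Then $e_z=e_x$ for all $z$, and $\Phi(\eta)=0$. This
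contradicts $\Phi(\eta)\ge\Phi(0)>0$.

\bigskip
{\bf 4.} To obtain uniformity in $\xp$ we must locate the saturation front. Put
$u=\Lambda q$. We show that for $\eta\ge\eta_0$
\begin{equation}
g\le C_a\,u^a\quad(0<a<\gamma_c),\qquad\quad
g\ge c\quad\hbox{if }\ \tfrac12\le u\le1 .
\label{front}
\end{equation}
These bounds are what \cite{MT,Gu} lead one to expect. We derive them from two
theorems on branching random walks.

Consider a non-lattice branching random walk $(V_i)$ that never dies out.
Infinitely many children are allowed. Suppose that in the first generation the
mean number of children exceeds one, and that
\[
\E\sum e^{-V_i}=1,\qquad\E\sum V_ie^{-V_i}=0,\qquad\E\sum V_i^2e^{-V_i}<\infty .
\]
Suppose also that $X=\sum e^{-V_i}$ and $\tilde X=\sum(V_i)_+e^{-V_i}$ satisfy
$\E X\log_+^2X<\infty$ and $\E\tilde X\log_+\tilde X<\infty$. Then the following
hold in generation $k$.
\begin{itemize}
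\item A\"\i d\'ekon \cite[Theorem 1.1]{Ai}: for each real $t$, the probability
$\Pb(\min V_i<\frac32\log k+t)$ has a positive limit as $k\to\infty$.
\item Madaule \cite[Proposition 2.1]{Ma}: for each $\vartheta>1$ there is $C$
such that, for all $k>1$ and $t\ge1$,
\[
\Pb\Big(k^{3\vartheta/2}\sum e^{-\vartheta V_i}\ge e^{\vartheta t}\Big)
\le C(1+t)e^{-t}.
\]
\end{itemize}

We take $V_i=\gamma_c[\lambda k-\log(r_i^2/r^2)]$ at integer rapidities $k$. The
three displayed conditions follow from (\ref{mean}) and the definition of
$\gamma_c$. For the other two, start from $r=1$ and consider the pure-jump
martingale $Z_\gamma(s)=e^{-\chi(\gamma)s}\sum r_i^{2\gamma}$. Let $1<p\le2$ and
$p\gamma<1$. Burkholder's inequality bounds $\E|Z_\gamma(1)-1|^p$ by a constant
times the expected sum of the $p$-th powers of the jumps. For a unit dipole
$(x,y)$ this gives
\begin{equation}
\E|Z_\gamma(1)-1|^p\le C\int_0^1ds\,e^{[\chi(p\gamma)-p\chi(\gamma)]s}
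\int_z\big||x-z|^{2\gamma}+|z-y|^{2\gamma}-1\big|^p<\infty .
\label{Lp}
\end{equation}
This suffices, since $X=Z_{\gamma_c}(1)$ and $\tilde X\le CZ_\gamma(1)$ for
$\gamma<\gamma_c$.

Let $0<a<\gamma_c<\gamma<1$. Use $\min(1,t)\le t^{a/\gamma}$ and Madaule's bound
with $\vartheta=\gamma/\gamma_c$. We obtain
\begin{equation}
\E\min\Big(1,\sum_ir_i^{2\gamma}(k)\Big)\le C\,[r^2\Lambda(k)]^a .
\label{tail}
\end{equation}
For $k=0,1$ this follows directly from (\ref{mean}).

Now write $\eta=k+\tau$ with $\eta_0\le\tau<\eta_0+1$, and rotate the dipole
into the unit disc. We have $N(\eta)\le\E\min(1,\sum N(\tau;d_i(k)))$ and
$N(\tau;d_i)\le Cr_i^{2\gamma}$. So (\ref{tail}) gives the upper bound in
(\ref{front}).

For bounded $\eta$, the lower bound follows from (\ref{strict}) and compactness.
Let $\eta$ be large and $\frac12\le u\le1$, so that $c\le r^2\Lambda(k)\le C$.
By A\"\i d\'ekon's theorem, some dipole at rapidity $k$ has length at least $1$
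with probability at least $2c_0>0$. We must check that it is not far from the
target.

The descendants of a dipole form a chain joining its ends. Hence, one unit of
rapidity later, the descendants of $d_i$ lie within a distance $r_i\ell_i$ of
either end. Here the $\ell_i$ are independent copies of the total length
$e^{\chi(1/2)}Z_{1/2}(1)$. By (\ref{Lp}), $\E\,\ell^{2\gamma}<\infty$.
Conditioning on generation $j<k$ and using (\ref{tail}), we find for any $W>0$
\[
\Pb\Big(\max_i r_i(j)\,\ell_i>\frac W{(k-j)^2}\Big)\le
C\Big[\frac{(k-j)^4\Lambda(j)}{W^2\Lambda(k)}\Big]^a .
\]
Moreover $\Lambda(j)/\Lambda(k)\le e^{-\lambda(k-j)}(1+k-j)^{3/(2\gamma_c)}$.
The sum over $j$ is thus at most $CW^{-2a}$, which is less than $c_0$ for a
large fixed $W$.

With probability at least $c_0$ there is therefore a dipole of length at least
$1$ inside the disc of radius $1+2W$. Its $q$ is bounded below. By
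(\ref{strict}) and compactness, so is its amplitude $N(\tau)$. Hence
$g(\eta)\ge N(\eta)\ge c$, which proves (\ref{front}).

\bigskip
{\bf 5.} We can now control the absorptive term $R$. Introduce the Mellin
transform
\[
M_\zeta[f]=\int d\mu_2\,|x-y|^{2\zeta}f_{xy}.
\]
Covariance under similarities and (\ref{mean}) give
$M_\zeta[e^{sL}f]=e^{\chi(\zeta)s}M_\zeta[f]$. Duhamel's formula for (\ref{KL})
then reads
\begin{equation}
m(\zeta,Y)\equiv2\zeta e^{-\chi(\zeta)Y}M_\zeta[w(Y)]
=2\zeta M_\zeta[J]-2\zeta\int_0^Yds\,e^{-\chi(\zeta)s}M_\zeta[R(s)] .
\label{m}
\end{equation}
For real $\zeta=\eps$ this is nonnegative and decreasing in $Y$. We define
$\Phi_\eps=m(\eps,\infty)$. Throughout this section
$0<\eps\le\eps_1<1-\gamma_c$.

{\sl A three-point integral}. Suppose that
$0\le G(x,y,z)\le u_{xz}^au_{zy}^{a'}$ for two pairs of positive exponents, one
with $\eps+a+a'>1$ and one with $\eps+a+a'<1$. Then
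\begin{equation}
\int d\mu_3\,|x-y|^{2\eps}\,G\le\frac C\eps\,\Lambda^{1-\eps}.
\label{three}
\end{equation}
The constant is uniform as long as $a$, $a'$ and $|\eps+a+a'-1|$ stay away from
zero.

To see this, replace $G$ by the smaller of its two bounds, which is rotation
invariant. We have $|x-y|^2=q_{xy}/(q_{x\infty}q_{y\infty})$. Averaging over the
position of the point $\infty$, with the Schwarz inequality, replaces
$|x-y|^{2\eps}$ by at most $q_{xy}^\eps/(1-2\eps)$.

Now consider the triangles whose largest $q$ lies in $(t/2,t]$. Two of their
$q$'s are of order $t$, and the third is integrated from $0$ to $t$. They
contribute at most
\[
C\Big(\frac1\eps+\frac1a+\frac1{a'}\Big)\,t^{\eps-1}(t\Lambda)^{a+a'} .
\]
Sum over dyadic $t$, using the first pair for $t<1/\Lambda$ and the second for
$t\ge1/\Lambda$. Both sums are geometric, and (\ref{three}) follows.

{\sl The source}. By (\ref{gram}), $(A^z_{xy})^2\le g_{xz}g_{zy}$. Apply
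(\ref{front}) and (\ref{three}) with $a=a'=0.6$ and with $a=a'=0.1$. Apply also
(\ref{front}) and (\ref{riesz}) with $a=a'/2$. We obtain
\begin{equation}
m(\eps,0)\le C\Lambda^{1-\eps},\qquad J\le C_{a'}\,u^{a'}\quad(0<a'<1).
\label{J}
\end{equation}
The first inequality gives the upper bound in (\ref{flux}).

{\sl The absorption}. The saturation line enters here, through
$\chi'(1-\eps_1)>\lambda$. This inequality lets us choose $a_0<\gamma_c$ close
to $\gamma_c$, and a small $\theta>0$, such that
\begin{equation}
\chi'(1-\eps_1-\theta)>(1+\theta)\lambda',\qquad\lambda'=\chi(a_0)/a_0 .
\label{theta}
\end{equation}
From (\ref{dom}), (\ref{semi}), (\ref{front}) and (\ref{J}) we get
\[
n(s)\le C\,(e^{\lambda's}u)^a\quad(0<a\le a_0),\qquad
w(s)\le Ce^{\chi(a')s}u^{a'} .
\]
Take $a'=1-\eps-\theta$ and $a=\theta\pm\theta^2$, so that
$\eps+a+a'=1\pm\theta^2$. Since
$M_\eps[R]=\pi^{-1}\int d\mu_3\,|x-y|^{2\eps}n_{xz}w_{zy}$, the estimate
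(\ref{three}) gives
\[
M_\eps[R(s)]\le\frac C\eps\,\Lambda^{1-\eps}e^{\Omega s},\qquad
\Omega=\chi(1-\eps-\theta)+\lambda'\theta(1+\theta).
\]
By convexity of $\chi$ and (\ref{theta}), $\chi(\eps)-\Omega$ has a positive
lower bound. Also $\Omega$ is bounded, while $\chi(\eps)\ge1/\eps$. Hence there
is $\kappa>0$ with $\chi(\eps)-\Omega\ge\kappa/\eps$, and
\begin{equation}
M_\eps[R(s)]\le\frac C\eps\,\Lambda^{1-\eps}e^{[\chi(\eps)-\kappa/\eps]s},\qquad
0\le m(\eps,s)-\Phi_\eps\le C\eps\,\Lambda^{1-\eps}e^{-\kappa s/\eps}.
\label{abs}
\end{equation}

{\sl A finite fraction survives}. Suppose that $\frac12\le u_{xz}\le1$ and that
$u_{xy}$ is smaller than a suitable constant. By (\ref{gram}) and
(\ref{front}),
\[
A^z_{xy}\ge g_{xz}-N_{xy}-\sqrt{2N_{xy}}\ge c .
\]
Integrating over these $z$ shows that $J\ge c\,u$ for small $u$.

Let $J^\sigma$ be the restriction of $J$ to $u\le\sigma$, with $\sigma$ small.
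Since $|x-y|^2\ge q$, we have
$2\eps M_\eps[J^\sigma]\ge c\,\Lambda^{1-\eps}\sigma^\eps$. On the other hand,
(\ref{J}) gives
\[
J^\sigma\le Cu^{1-\theta/2}\,{\bf 1}_{u\le\sigma}
\le C\sigma^{\eps+\theta/2}\,u^{1-\eps-\theta}.
\]
Replacing $J$ by $J^\sigma$ in (\ref{w}) decreases $w$, and it multiplies the
bounds (\ref{abs}) by $\sigma^{\eps+\theta/2}$. Therefore
\[
\Phi_\eps\ge\Lambda^{1-\eps}\sigma^\eps\,(c-C\sigma^{\theta/2}).
\]
A small fixed $\sigma$ gives the lower bound in (\ref{flux}).

{\sl The limit $\eps\to0$}. By (\ref{abs}), $\Phi_\eps-m(\eps,0)\to0$ at fixed
$\eta$. With $y=x+r$,
\[
m(\eps,0)=\frac\eps\pi\int d^2r\,|r|^{2\eps-2}j(r),\qquad
j(r)=\int\frac{d^2x\,d^2z\,(A^z_{xy})^2}{|x-z|^2|y-z|^2}.
\]
By (\ref{gram}) and the Schwarz inequality, $j(r)\le\Phi$. As $r\to0$ we have
$A^z_{xy}\to g_{xz}$, so Fatou's lemma gives $j(r)\to\Phi$. On $|r|<1$ the
weight $(\eps/\pi)|r|^{2\eps-2}$ has mass one and concentrates at the origin.
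The region $|r|>1$ contributes $O(\eps)$, because $m(\eps_1,0)$ is finite. Hence
$\Phi_\eps\to\Phi$. This proves (\ref{Phi}) and extends (\ref{flux}) to
$\eps=0$.

\bigskip
{\bf 6.} It remains to fold in the photon. The standard Mellin integrals of
$K_0^2$ and $K_1^2$, followed by Euler's integral in $v$, give
\[
\int d^2r\,dv\,|\Psi|^2r^{2-2\zeta}
=\frac{N_c\alpha_{em}e_f^2}{\pi}\,h(\zeta)\,Q^{2\zeta-2}.
\]
Equation (\ref{F}) is therefore equivalent to
\begin{equation}
\xp F_2^{D(3)}=\frac{\ab N_ce_f^2}{4\pi^4}\int\frac{d\nu}{2\pi}\,
h(\zeta)\,Q^{2\zeta}M_\zeta[w(Y)],\qquad\zeta=\eps+i\nu .
\label{inv}
\end{equation}
By Stirling's formula, $\int|h|\,d\nu\le C/\eps$.

Choose $\eps$ by $\rho+Y\chi'(\eps)=0$. The condition
$\rho\ge(\lambda+\delta)Y$ keeps $\eps$ below a fixed number smaller than
$1-\gamma_c$, and we take $\eps_1$ slightly above that number. Let $B=Y/\eps$.
Since $-\chi'(\eps)$ is of order $\eps^{-2}$, $B^2$ is of order $\rho Y$. Thus
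$B\to\infty$ uniformly, and $1/\eps\le B/Y_0$.

Put $U=\Lambda^{1-\eps}Q^{2\eps}e^{\chi(\eps)Y}$. By (\ref{flux}), the claimed
value of (\ref{inv}) is of order $U\eps^{-1}B^{-1/2}$. With $s_0=\eps\sqrt B$,
write
\[
M_\zeta[w(Y)]=e^{\chi(\zeta)(Y-s_0)}M_\zeta[w(s_0)]
-\int_{s_0}^Yds\,e^{\chi(\zeta)(Y-s)}M_\zeta[R(s)] .
\]
We use $|M_\zeta[f]|\le M_\eps[f]$ for $f\ge0$. We also use
\[
\chi(\eps)-{\rm Re}\,\chi(\zeta)\ge\frac{\nu^2}{\eps(\eps^2+\nu^2)},
\]
which follows term by term from the partial-fraction series of $\chi$. There
are three contributions to (\ref{inv}).

The integral over $s$ contributes at most $CU\eps^{-1}e^{-\kappa\sqrt B}$, by
(\ref{abs}). This is negligible.

For $|\nu|>\eps B^{-2/5}$, the first term contributes at most
$CU\eps^{-2}e^{-B^{1/5}/4}$, by (\ref{J}) and the monotonicity of $m$. This is
negligible too.

For $|\nu|\le\eps B^{-2/5}$, write the first term as
$e^{\chi(\zeta)Y}m(\zeta,s_0)/2\zeta$. On a disc $|\zeta-\eps|\le c_1\eps$ we
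have
\[
\chi({\rm Re}\,\zeta)-{\rm Re}\,\chi(\zeta)\le Cc_1^2/\eps .
\]
For small $c_1$, (\ref{m}), (\ref{J}) and (\ref{abs}) then show that the
analytic function $\Lambda^{\zeta-1}m(\zeta,s_0)$ is uniformly bounded on this
disc. Cauchy's estimate and (\ref{abs}) give
\[
\Lambda^{\zeta-1}m(\zeta,s_0)=\Lambda^{\eps-1}\Phi_\eps+O(B^{-2/5}),
\]
and the error is relatively small by (\ref{flux}). In the same range
$h(\zeta)/\zeta=[1+o(1)]\,h(\eps)/\eps$, and
\[
\zeta\rho+\chi(\zeta)Y=\eps\rho+\chi(\eps)Y-\tfrac12Y\chi''(\eps)\,\nu^2
+O(B^{-1/5}).
\]
The range extends over a number of Gaussian widths of order $B^{1/10}$. Since
$Q^{2\zeta}=\Lambda^\zeta e^{\zeta\rho}$, the Gaussian integral gives
(\ref{main}).

{\sl Below the saturation line}. Fix $\eta>0$, and let the constants depend on
it. Equations (\ref{gram}) and (\ref{riesz}), with $a>\frac12$, give $J\le Cq$.

We also have $g\ge c\,q$. By (\ref{strict}) it is enough to consider a small
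dipole, which we rotate to the origin. Follow the larger daughter at each
splitting during the rapidity $\eta/2$. With probability bounded below, this
line keeps its length between $r/2$ and $2r$ and stays within $3r$ of the
origin. While it does so, it splits with $1\le|z|\le2$ at a rate at least
$c\,r^2$. Such a splitting produces a dipole whose $q$ is bounded below. By
(\ref{strict}), so is its amplitude over the remaining rapidity. Hence
$N\ge c\,r^2\ge c\,q$.

It follows that $J\le Cg$. The sum $\sum_ig_i\prod_{j\ne i}(1-g_j)$ is the
probability that exactly one of a set of independent events occurs, so it is at
most $1-\prod_i(1-g_i)$. Therefore (\ref{w}), (\ref{dom}) and (\ref{semi}) give
\[
w(Y)\le Cn(Y)\le C\min\big[1,(e^{\lambda Y}q)^{\gamma_c}\big].
\]
Now $q\le r^2/\min(|x|,|y|)^4$ and $4\gamma_c>2$. The integral of $w$ over the
impact parameter is thus at most $Cre^{\lambda Y/2}$. Inserting this in
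(\ref{F}) proves (\ref{below}), since $h(\frac12)$ is finite.

Finally, let $t=\rho/Y$. The exponent of the Pomeron structure function in
(\ref{main}) exceeds that of (\ref{below}) by $Y\phi(t)+O(1)$, where
\[
\phi(t)=\min_{0<\eps<1}\,[\eps t+\chi(\eps)]-\tfrac12(t+\lambda).
\]
We have $\phi(\lambda)=0$, and $\phi'(t)=\eps(t)-\frac12<0$ for $t>0$. So $\phi$
is positive on $[0,\lambda)$, as claimed in (iv).

\bigskip
{\bf 7.} In summary, the factorized structure found in \cite{BP} survives the
summation of all fan diagrams above the saturation line, and fails below it.
Above the line, absorption changes the flux and leaves the Pomeron structure
function in its BFKL form. Absorption inside the diffractive system is confined
to rapidities $s$ of order $\eps$ next to the gap. This is why it disappears in
the Bjorken limit, where the flux is the conformal invariant (\ref{Phi}). That
invariant never decreases with energy, never grows faster than two BFKL Pomerons,
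and is asymptotically of the order of $Q_s^2r_0^2$.

The results concern coherent diffraction at leading logarithm, with fixed
coupling and large $N_c$. Pomeron loops and confinement lie outside the KL
equation and are not included. The constants in (\ref{flux}) depend on the
target, so a very dilute target can follow a triple-Pomeron formula over a long
intermediate range of $\xp$. We have not shown that $\Phi_\eps/\Lambda^{1-\eps}$
converges as $\xp\to0$. Below the saturation line we have proved only the upper
bound (\ref{below}).

\end{document}
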